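# Dirichlet-to-Neumann and Wentzell semigroups on rough domains: holomorphy and sharp heat kernel bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider real symmetric elliptic operators with bounded measurable coefficients on a Lipschitz domain or, more generally, on a uniform domain with Ahlfors regular, possibly fractal, boundary. We prove that the Wentzell and Dirichlet-to-Neumann semigroups are holomorphic of angle π/2 on continuous functions and on $L^1$. We also determine the Dirichlet-to-Neumann heat kernel up to constants, and bound it on the whole right half-plane. It follows that the classical Poisson upper bound holds on all convex domains, but fails on all non-convex polygons and on some $C^1$ domains.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain, normalised to have diameter 1. Put $\Gamma=\partial\Omega$, $\delta=\operatorname{dist}(\cdot,\Gamma)$, and
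$$B(x,r)=\{y\in\overline\Omega:|y-x|\le r\},\qquad \Gamma(x,r)=\Gamma\cap B(x,r).$$
We make three assumptions.

* $\Omega$ is *uniform*: any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C|x-y|$ whose points $z$ satisfy $\min(|z-x|,|z-y|)\le C\delta(z)$.
* $\sigma$ is a measure on $\Gamma$ with $\sigma(\Gamma(x,r))\asymp r^s$ for $x\in\Gamma$ and $0<r\le1$, where $d-1\le s<d$. We set $\alpha=s-d+2\in[1,2)$.
* $L=-\operatorname{div}A\nabla$, where $A$ is real, symmetric, measurable, bounded and uniformly elliptic.

Examples are Lipschitz domains with surface measure ($\alpha=1$) and the Koch snowflake with its Hausdorff measure.

For complex $V\in L^\infty(\Omega)$ and $\beta\in L^\infty(\Gamma)$, define on $H^1=H^1(\Omega)$
$$\mathcal E(u,v)=\int_\Omega A\nabla u\cdot\nabla\bar v,\qquad \mathfrak a(u,v)=\mathcal E(u,v)+\int_\Omega Vu\bar v+\int_\Gamma\beta u\bar v\,d\sigma .$$
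The *Wentzell operator* $W$ is the operator associated with $\mathfrak a$ in $L^2(\overline\Omega,\mu)$, where $\mu=dx+\sigma$. For $A=I$ and $V=0$, $-W$ is the Wentzell Laplacian of Arendt and Sauter [AS].

Let $L_D$ be the Dirichlet realisation of $L$. The *Dirichlet-to-Neumann operator* $N$ in $L^2(\Gamma,\sigma)$ is considered only when $L_D+V$ is invertible. By definition, $N\varphi=f$ if some $u\in H^1$ with trace $\varphi$ satisfies $\mathfrak a(u,v)=\int_\Gamma f\bar v\,d\sigma$ for all $v\in H^1$.

### 1.2 Previous results

For smooth data, holomorphy on continuous functions goes back to Escher [Es] for $N$; see Engel and Fragnelli [EF] for $W$. The *Poisson bound*
$$K_t(x,y)\le C\,t\,(t+|x-y|)^{-d}\qquad(0<t\le1)\tag{1.1}$$
for the kernel of $e^{-tN}$ was proved for smooth domains in [EO1, GG].

The best results known to me require a $C^{1,\varepsilon}$ boundary and Hölder continuous coefficients. In that setting ter Elst and Ouhabaz [EO2, EO3, EO4] proved Poisson bounds and holomorphy of angle π/2 for $N$. Binz and ter Elst [BE] proved holomorphy of angle π/2 for $W$ on $C(\overline\Omega)$ and on $L^1$.

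On Lipschitz domains, strong continuity on continuous functions is known for $W$ [Wa, Ni, AS], and for $N$ with Lipschitz coefficients [AE]. For $e^{-tN}$ there are uniform and Hölder kernel bounds [EW], and $L^p$–$L^q$ off-diagonal bounds of order one due to Bechtel and Ouhabaz [BO], who point out the lack of pointwise bounds.

Kajino and Murugan [KM] and Cao and Chen [CC] proved two-sided real-time estimates on uniform domains when the reference measure is harmonic measure. That gives a different operator, and harmonic measure is in general not comparable to $\sigma$.

### 1.3 New results

**Theorem A.** The operator $-W$ generates a holomorphic $C_0$-semigroup of angle $\pi/2$ on $C(\overline\Omega)$ and on $L^p(\overline\Omega,\mu)$ for $1\le p<\infty$. The same holds for $-N$ on $C(\Gamma)$ and on $L^p(\Gamma,\sigma)$.

For $x\in\Gamma$ and $0<r\le1$, fix a *corkscrew point* $x_r\in\Omega$ with $|x_r-x|\le r/2$ and $\delta(x_r)\ge cr$. Let $\omega^X$ be $L$-harmonic measure with pole $X$. Put $\omega=\omega^{X_0}$ for a fixed $X_0\in\Omega$.

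**Theorem B.** Let $V=\beta=0$. For $\operatorname{Re}z>0$ the operator $e^{-zN}$ has a continuous kernel $K_z$ with respect to $\sigma$. For all $x,y\in\Gamma$ and $t>0$,
$$K_t(x,y)\asymp\frac{\omega^{x_r}(\Gamma(y,r))}{\sigma(\Gamma(y,r))},\qquad r=\min(t^{1/\alpha},1).\tag{1.2}$$
Moreover, there are constants $C,M$ such that
$$|K_z(x,y)|\le C(\cos\arg z)^{-M}K_{|z|}(x,y)\qquad(\operatorname{Re}z>0).\tag{1.3}$$

No absolute continuity of $\omega$ with respect to $\sigma$ is assumed.

**Corollary C.** Let $\Omega$ be Lipschitz, $\sigma$ surface measure and $V=\beta=0$. Put $\Theta(x,r)=\omega(\Gamma(x,r))/\sigma(\Gamma(x,r))$. For $0<t\le1$,
$$K_t(x,y)\asymp\frac{t}{(t+|x-y|)^d}\cdot\frac{\Theta(x,t)\,\Theta(y,t)}{\Theta(x,t+|x-y|)^2}.\tag{1.4}$$
The Poisson bound (1.1) holds if and only if
$$\Theta(x,r)\le C\,\Theta(x,R)\qquad(x\in\Gamma,\ 0<r\le R\le1).\tag{1.5}$$
For the Laplacian this has the following consequences.

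1. The bound (1.1) holds under a uniform exterior ball condition, in particular on every convex domain.
2. It fails on every non-convex polygon and on some planar $C^1$ domain.
3. For every $d\ge2$ and $p>2$ there is a Lipschitz domain on which the estimate
$$\|1_Fe^{-tN}1_E\|_{2\to p}\le Ct^{-e}\bigl(1+\operatorname{dist}(E,F)/t\bigr)^{-1-e},\qquad e=(d-1)(\tfrac12-\tfrac1p),\quad t\le 1,\tag{1.6}$$
fails. This answers Problem 1 of [BO] in the negative.

**Corollary D.** Let $V=\beta=0$ and let $k>M$ be an integer. Then $(1-N/\nu)_+^kf\to f$ uniformly as $\nu\to\infty$, for every $f\in C(\Gamma)$. That is, Steklov expansions of continuous functions are uniformly Riesz summable.

The Wentzell Laplacian of [AS] is defined on arbitrary bounded open sets, but Theorem A needs a geometric hypothesis.

**Proposition E.** Let $\Omega=\{(x,y):0<x<\frac12,\ |y|<x^2\log(1/x)\}$, let $\sigma$ be arc length and let $\beta=0$. The semigroup of the Wentzell Laplacian is not holomorphic on $L^1(\mu)$.

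The main new tool is Proposition 3.1, a local contraction estimate for the Robin problem with a large complex parameter. Combined with the maximum principle it gives Theorem A. Combined with a weighted maximum principle it gives the upper bounds in Theorem B. No commutator estimates are used.

Its proof compares the Robin and Dirichlet problems scale by scale, in the spirit of Avellaneda and Lin [AL]. For positive Robin parameters, a related comparison of Green functions appears in [D+]. Our weight is modelled on Bogdan's Green function estimate [Bo].

Throughout, the constants $c,C,M>0$ depend only on the fixed data and may change from line to line. The exponent $\gamma\in(0,1)$ may be decreased finitely many times.

## 2. Tools

### 2.1 Quoted results

The following facts hold on uniform domains; see [J], [GS, Chapter 3] and [St].

**(N1)** $H^1\cap C(\overline\Omega)$ is dense in $H^1$, and $H^1\subset L^2(\Omega)$ is compact. For $B=B(x,r)$ with $x\in\overline\Omega$ and $r\le1$, we have $|B|\asymp r^d$ and $\int_B|u-u_B|^2\le Cr^2\int_{B(x,Cr)}|\nabla u|^2$. Here $u_B$ is the Lebesgue mean.

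**(N2)** Let $H_B$ be the space of $v\in H^1$ that vanish outside $B$. If $u\in H^1$ and $\mathcal E(u,v)=0$ for all $v\in H_B$, then
$$\sup_{B(x,r/2)}|u|+r^\gamma[u]_{C^\gamma(B(x,r/2))}\le Cr^{-d/2}\|u\|_{L^2(B)}.$$

**(N3)** The Neumann realisation $L_{\rm Neu}$ generates a conservative semigroup with Gaussian upper bounds. Hence $(1+\varepsilon L_{\rm Neu})^{-1}\varphi\to\varphi$ uniformly as $\varepsilon\to0$, for every $\varphi\in C(\overline\Omega)$.

Let $G$ be the Green function of $L_D$. Let $Hu$ be the solution of $Lv=0$ with the same trace as $u\in H^1$. If this trace is continuous, then $Hu(X)=\int u\,d\omega^X$. We use Harnack's inequality along Harnack chains, and the following facts for $x\in\Gamma$ and $r\le1$. See [CFMS] for Lipschitz domains and [DFM] for the present setting.

**(D1)** If $h\in H^1_0$ and $Lh=0$ in the interior of $\Omega\cap B(x,r)$, then $\sup_{B(x,\tau r)}|h|\le C\tau^\gamma r^{-d/2}\|h\|_{L^2(B(x,r))}$ for $\tau\le\frac12$.

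**(D2)** $G(X,Y)\le C\delta(X)^\gamma|X-Y|^{2-d-\gamma}$.

**(D3)** $\omega^{x_r}(\Gamma(x,r))\ge c$. If $|X-x|\ge4r$ and $E\subset\Gamma(x,r)$, then
$$\omega^X(\Gamma(x,2r))\asymp\omega^X(\Gamma(x,r))\asymp r^{d-2}G(X,x_r),\qquad \omega^X(E)\asymp\omega^X(\Gamma(x,r))\,\omega^{x_r}(E).$$

**(D4)** If $h\ge0$ solves $Lh=0$ in $\Omega$ and vanishes continuously on $\Gamma(x,4r)$, then $h\le Ch(x_r)$ on $B(x,r)$.

Finally, the Gaussian bounds for $L_D$ give the following [Da, Ou].

**(D5)** For $\theta<\pi$, $|\arg\lambda|\le\theta$ and $|\lambda|\ge1$, we have $\|\lambda(\lambda+L_D)^{-1}\|_{\infty\to\infty}\le C_\theta$. If $L_D+V$ is invertible on $L^2$, its inverse is bounded on $L^\infty$.

### 2.2 Traces

Fix $q>2$ with $2s/q>d-2$, and an integer $n$ with $1/n<1-2/q$. Then $n\ge2$ and $s/n<\alpha$.

**Lemma 2.1.** For $B=B(x,r)$, $r\le1$, let $\nu_B=(r^{-d}dx+r^{-s}\sigma)|_B$. There is $C_0\ge1$ such that, for all $u\in H^1$,
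$$\|u-u_B\|_{L^q(\nu_B)}^2\le Cr^{2-d}\int_{B(x,C_0r)}|\nabla u|^2,\tag{2.1}$$
$$r^{-2}\int_{\{\delta\le r\}}|u|^2\le C\Bigl(\|\nabla u\|_2^2+r^{-\alpha}\|u\|_{L^2(\Gamma)}^2\Bigr).\tag{2.2}$$

*Proof.* First let $u$ be continuous. Write $I$ for the integral on the right of (2.1). Put $r_j=2^{-j}r$ and $e_j(y)=r_j^{2-d}\int_{B(y,Cr_j)}|\nabla u|^2$. Telescoping and (N1) give $|u(y)-u_B|\le C\sum_{j\ge0}e_j(y)^{1/2}$ on $B$.

On $B$ we have $e_j\le r_j^{2-d}I$. By Fubini, $\int e_j\,d\nu_B\le C2^{-js}r_j^{2-d}I$. Hence
$$\|e_j\|_{L^{q/2}(\nu_B)}\le C2^{-j(2s/q-d+2)}r^{2-d}I,$$
and summing proves (2.1). By density, this defines the trace on $H^1$ and proves (2.1) in general.

For $x\in\Gamma$, (2.1) implies
$$r^{-2}\int_B|u|^2\le C\int_{B(x,C_0r)}|\nabla u|^2+Cr^{-\alpha}\int_{\Gamma(x,r)}|u|^2d\sigma.$$
Cover $\{\delta\le r\}$ by such balls of radius $\min(2r,1)$, with bounded overlap, and sum to get (2.2). ∎

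This trace is the approximative trace of [AS]. Put
$$\chi_r=\min\bigl(1,(2\delta/r-1)^+\bigr).$$
If $u$ has trace zero, then (2.2) shows that $\chi_ru$ stays bounded in $H^1_0$ as $r\to0$. So the kernel of the trace is $H^1_0$.

### 2.3 Local regularity

For $F\in L^\infty(\Omega)$ and $f\in L^n(\Gamma)$ write $\langle F,f;v\rangle=\int_\Omega F\bar v+\int_\Gamma f\bar v\,d\sigma$. Put
$$m(x,r)=r^{-d/2}\|u\|_{L^2(B(x,r))},\qquad D(x,r)=r^2\|F\|_{L^\infty(B(x,r))}+r^{\alpha-s/n}\|f\|_{L^n(\Gamma(x,r))}.$$

**Lemma 2.2.** (a) Let $u\in H^1$ satisfy $\mathcal E(u,v)=\langle F,f;v\rangle$ for all $v\in H^1$. Then, for $x\in\overline\Omega$ and $r\le1$,
$$\sup_{B(x,r/2)}|u|+r^\gamma[u]_{C^\gamma(B(x,r/2))}\le C\bigl(m(x,r)+D(x,r)\bigr).$$

(b) Let $b\in L^\infty(\mu)$. If the problem $\mathcal E(u,v)+\int bu\bar v\,d\mu=\langle F,f;v\rangle$, $v\in H^1$, has a unique solution $u\in H^1$, then $u\in C(\overline\Omega)$.

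*Proof.* (a) We may assume that the data are real and, by covering, that $r$ is small. Applying (2.1) on a fixed multiple of $B=B(x,r)$ gives $\|v\|_{L^q(\nu_B)}^2\le Cr^{2-d}\|\nabla v\|_2^2$ for $v\in H_B$.

Let $u_1\in H_B$ solve the equation for all test functions in $H_B$. Testing with $(u_1-k)^+$ gives, for $k'>k\ge0$,
$$(k'-k)\,\nu_B(u_1>k')^{1/q}\le CD(x,r)\,\nu_B(u_1>k)^{1-1/n-1/q}.$$
Since $1-1/n-1/q>1/q$, Stampacchia's lemma (see [AS, Section 4]), applied to $\pm u_1$, gives $|u_1|\le CD(x,r)$.

Now (N2), applied to $u-u_1$, gives the supremum bound. It also gives
$$\operatorname{osc}_{B(x,\tau r)}u\le C\tau^\gamma\operatorname{osc}_{B(x,r)}u+CD(x,r).$$
Since $D(x,\tau r)\le\tau^{\alpha-s/n}D(x,r)$, iteration gives the Hölder bound with a smaller $\gamma$.

(b) Let $S(F,f)$ solve the coercive problem $\mathcal E(u,v)+\int_\Omega u\int_\Omega\bar v=\langle F,f;v\rangle$. By (a), $S$ maps $L^\infty\times L^n$ boundedly into $C^\gamma(\overline\Omega)$. Our problem reads
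$$u-S\Bigl(\int_\Omega u-bu,\,-bu\Bigr)=S(F,f).$$
The left side is a compact perturbation of the identity on $C(\overline\Omega)$. It is injective by uniqueness, hence surjective. ∎

## 3. The local contraction estimate

For $\lambda\in\mathbb C\setminus(-\infty,0]$ with $|\lambda|\ge1$, put
$$\rho=|\lambda|^{-1/\alpha},\qquad\kappa=1/\cos(\tfrac12\arg\lambda).$$
Then $a+|\lambda|b\le\kappa|a+\lambda b|$ for $a,b\ge0$. By Lax–Milgram and Lemma 2.2(b), the Robin problem
$$\mathcal E(u,v)+\lambda\int_\Gamma u\bar v\,d\sigma=\langle F,f;v\rangle\qquad(v\in H^1)\tag{3.1}$$
has a unique solution, and it is continuous on $\overline\Omega$.

**Proposition 3.1.** For every $\varepsilon\in(0,1)$ there is $C_\varepsilon\ge1$ with the following property. Put $\Lambda=C_\varepsilon\kappa^M$ and $R=\min(\Lambda\rho,1)$. Then the solution of (3.1) satisfies
$$|u(x)|\le\varepsilon\sup_{B(x,R)}|u|+\Lambda D(x,R)\qquad(x\in\Gamma).$$

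*Proof.* Fix $x\in\Gamma$ and abbreviate $B_r=B(x,r)$, $m(r)=m(x,r)$, $D(r)=D(x,r)$. In Steps 1–4, $R\in[\rho,1]$ is arbitrary. Put $S=\kappa(m(R)+D(R))$.

*Step 1: energy.* Let $0\le\psi\le1$ equal 1 on $B_{R/2}$, vanish outside $B_R$, and satisfy $|\nabla\psi|\le2/R$. Put $E^2=\|\psi\nabla u\|_2^2+|\lambda|\|\psi u\|_{L^2(\Gamma)}^2$.

Since $|\lambda|^{-1}\le R^\alpha$, we have $|\lambda|^{-1/2}\|f\|_{L^2(\Gamma(x,R))}\le CR^{d/2-1}D(R)$. Testing (3.1) with $\psi^2u$ therefore gives
$$E^2\le C\kappa\bigl(ER^{d/2-1}(m(R)+D(R))+R^{d-2}m(R)D(R)\bigr).$$
Together with (2.2) at scale $\rho$, this shows that $\tilde u=\psi u$ satisfies
$$\|\nabla\tilde u\|_2+\rho^{-1}\|\tilde u\|_{L^2(\{\delta\le\rho\})}\le CR^{d/2-1}S.\tag{3.2}$$

*Step 2: removing the boundary layer.* Let $\chi=\chi_\rho$. For $\phi\in H^1_0$,
$$\mathcal E(\chi\tilde u,\phi)=\mathcal E(\tilde u,\chi\phi)+\Phi(\phi),\qquad\Phi(\phi)=\int_\Omega A\nabla\chi\cdot(\tilde u\nabla\bar\phi-\bar\phi\nabla\tilde u).\tag{3.3}$$
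The value $\Phi(\phi)$ depends only on the restriction of $\phi$ to $\{\delta\le\rho\}$. By (3.2), and by (2.2) applied to $\phi$,
$$|\Phi(\phi)|\le CR^{d/2-1}S\,\|\nabla\phi\|_2.\tag{3.4}$$
Define $v_1\in H^1_0$ by $\mathcal E(v_1,\cdot)=\Phi$. Since $v_1$ has zero trace, (3.4) and (2.1) give $R^{-d/q}\|v_1\|_{L^q(B_R)}\le CS$.

The key point is that $v_1$ is much smaller in $L^1$. Let $\zeta$ be real with $|\zeta|\le1_{B_R}$, and let $\phi=L_D^{-1}\zeta$. By (D2),
$$|\phi|\le C\delta^\gamma R^{2-\gamma}.\tag{3.5}$$
Put $k=C\rho^\gamma R^{2-\gamma}$. On $\{\delta\le\rho\}$ the function $\phi$ agrees with its truncation $\phi_k=\max(-k,\min(\phi,k))$. Moreover,
$$c\|\nabla\phi_k\|_2^2\le\mathcal E(\phi,\phi_k)=\int\zeta\phi_k\le CkR^d.$$
Hence, by (3.4),
$$\Bigl|\int v_1\zeta\Bigr|=|\Phi(\phi)|=|\Phi(\phi_k)|\le CR^d(\rho/R)^{\gamma/2}S.$$
So $R^{-d}\|v_1\|_{L^1(B_R)}\le C(\rho/R)^{\gamma/2}S$. Interpolating with the $L^q$ bound gives, for a fixed $b\in(0,1)$,
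$$R^{-d/2}\|v_1\|_{L^2(B_R)}\le C(\rho/R)^bS.\tag{3.6}$$

*Step 3: improvement over one scale.* Let $v_2=L_D^{-1}(\chi\psi F)$. By (3.5), $|v_2|\le CD(R)$ on $B_R$.

By (3.1) and (3.3), the function $h=\chi\tilde u-v_1-v_2\in H^1_0$ solves $Lh=0$ in the interior of $\Omega\cap B_{R/2}$. Also $R^{-d/2}\|h\|_{L^2(B_R)}\le CS$. By (D1), $|h|\le C\tau^\gamma S$ on $B_{\tau R}$ for $\tau\le\frac14$.

On $B_{R/2}$ we have $u=h+v_1+v_2+(1-\chi)\tilde u$. Using (3.2) and (3.6), we obtain, with some $C_1\ge1$,
$$m(\tau R)\le C_1\kappa\bigl(\tau^\gamma+\tau^{-d/2}(\rho/R)^b\bigr)\bigl(m(R)+D(R)\bigr)+C_1D(R).$$

*Step 4: iteration.* Choose $\tau=(2C_1\kappa)^{-2/\gamma}$ and $\Lambda_0=\tau^{-(\gamma+d/2)/b}\ge1/\tau$. Step 3 gives
$$m(\tau R)\le\tau^{\gamma/2}m(R)+CD(R)\qquad(\Lambda_0\rho\le R\le1),$$
and $\tau^{\gamma/2}\le\frac12$. Given $R\in[\rho,1]$, let $j\ge0$ be minimal with $\tau^jR<\Lambda_0\rho$. Then $\tau^jR\ge\rho$, so $m(\rho)\le\Lambda_0^{d/2}m(\tau^jR)$. Since $D$ is nondecreasing, iterating $j$ times gives
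$$m(\rho)\le C\kappa^M\bigl((\rho/R)^{\gamma/2}m(R)+D(R)\bigr).\tag{3.7}$$

*Step 5: the pointwise value.* Apply Lemma 2.2(a) at radius $\eta\rho$, $\eta\le1$, with boundary datum $f-\lambda u$. Since $|\lambda|\rho^\alpha=1$,
$$|u(x)|\le C\eta^{-d/2}m(\rho)+CD(\rho)+C\eta^\alpha\sup_{B_\rho}|u|.$$
Choose $\eta$ with $C\eta^\alpha\le\varepsilon/2$, and insert (3.7) with $R=\min(\Lambda\rho,1)$.

If $R=\Lambda\rho$, use $m(R)\le C\sup_{B_R}|u|$ and $\rho/R=1/\Lambda$. If $R=1$, then $B_R=\overline\Omega$, and testing (3.1) with $u$ gives $m(1)\le C\kappa D(1)$. In both cases the claim follows once $C_\varepsilon$ and $M$ are large enough. ∎

## 4. Proof of Theorem A

Fix $\theta<\pi$, and let $|\arg\lambda|\le\theta$ with $|\lambda|$ large. In this section constants may depend on $\theta$. We write $\|u\|_\Gamma=\sup_\Gamma|u|$. Consider
$$\mathfrak a(u,v)+j\lambda\int_\Omega u\bar v+\lambda\int_\Gamma u\bar v\,d\sigma=\langle F,f;v\rangle\qquad(v\in H^1).\tag{4.1}$$
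For $j=1$ this is the resolvent equation of $W$. For $j=0$ and $F=0$ it is the resolvent equation of $N$.

**Solvability.** For $j=1$ the form, multiplied by $e^{-i\arg\lambda/2}$, is coercive.

For $j=0$, invertibility of $L_D+V$ gives $H^1=H^1_0\oplus Z$, where $Z=\{u\in H^1:(L+V)u=0\}$. The trace is injective on $Z$. So Ehrling's lemma gives $\|u\|_2^2\le\eta\|\nabla u\|_2^2+C_\eta\|u\|^2_{L^2(\Gamma)}$ on $Z$, for every $\eta>0$. Hence the rotated form is coercive on $Z$. Subtracting $(L_D+V)^{-1}F$ reduces (4.1) to a problem on $Z$.

In both cases (4.1) is uniquely solvable for $L^2$ data. For bounded data, $u\in C(\overline\Omega)$ by Lemma 2.2(b).

**Boundary estimate.** Apply Proposition 3.1 with the data $F-(V+j\lambda)u$ and $f-\beta u$. We have $\rho^\alpha=1/|\lambda|$, and $|\lambda|\rho^2\to0$ because $\alpha<2$. Hence, for $|\lambda|\ge\lambda_\varepsilon$,
$$\|u\|_\Gamma\le2\varepsilon\|u\|_\infty+C_\varepsilon|\lambda|^{-1}(\|F\|_\infty+\|f\|_\infty).\tag{4.2}$$

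**Interior estimate.** We have $\|Hu\|_\infty\le\|u\|_\Gamma$ and $u-Hu\in H^1_0$. Moreover,
$$(\lambda+L_D)(u-Hu)=F-Vu-\lambda Hu\quad(j=1),\qquad (L_D+V)(u-Hu)=F-VHu\quad(j=0).$$
By (D5), for large $|\lambda|$,
$$\|u\|_\infty\le C\bigl(\|u\|_\Gamma+|\lambda|^{-j}\|F\|_\infty\bigr),$$
with $C$ independent of $\varepsilon$. Combining this with (4.2) for small $\varepsilon$ gives
$$\|u\|_\infty\le C|\lambda|^{-1}(\|F\|_\infty+\|f\|_\infty)\qquad(j=1),\tag{4.3}$$
$$\|u\|_\Gamma\le C\varepsilon\|F\|_\infty+C_\varepsilon|\lambda|^{-1}(\|F\|_\infty+\|f\|_\infty)\qquad(j=0).\tag{4.4}$$
Thus both resolvents map $L^\infty$ into continuous functions, with norm at most $C/|\lambda|$.

**Density of the domains.** By (N3) and Lemma 2.2, the functions $u_0=(1+\eta L_{\rm Neu})^{-1}\varphi$, with $\varphi\in C(\overline\Omega)$ and $\eta>0$, form a dense subset of $C(\overline\Omega)$. Each satisfies $\mathfrak a(u_0,v)=\langle F,f;v\rangle$ with bounded $F,f$.

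Let $u_\lambda$ solve (4.1) with these data. Then $u_0-u_\lambda=\lambda(\lambda+W)^{-1}u_0$ if $j=1$, and $(u_0-u_\lambda)|_\Gamma=\lambda(\lambda+N)^{-1}(u_0|_\Gamma)$ if $j=0$. By (4.3) and (4.4), $u_\lambda\to0$ as $\lambda\to\infty$, uniformly on $\overline\Omega$ and on $\Gamma$ respectively. So the parts of $W$ in $C(\overline\Omega)$ and of $N$ in $C(\Gamma)$ are densely defined.

Since $\theta<\pi$ was arbitrary, this proves the theorem on continuous functions.

The adjoint operators are of the same type, with $\bar V$ and $\bar\beta$. Duality and interpolation give the resolvent bounds on $L^p$ for $1\le p<\infty$. The domains are dense there because continuous functions are dense. ∎

## 5. The weight

From now on $V=\beta=0$. By (D3) and Harnack's inequality, $\omega$ is doubling and
$$\omega^{x_R}(\Gamma(x,r))\asymp\frac{\omega(\Gamma(x,r))}{\omega(\Gamma(x,R))}\qquad(r\le R\le1).\tag{5.1}$$
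Put $g(x,r)=r^{2-d}\omega(\Gamma(x,r))$. For $r\le cR$, (5.1) and (D3) give
$$g(x,r)/g(x,R)\asymp R^{d-2}G(x_R,x_r).\tag{5.2}$$
By (D2) and doubling it follows that
$$g(x,r)\le C(r/R)^\gamma g(x,R)\qquad(r\le R\le2).\tag{5.3}$$

For $x,y\in\Gamma$ and $r\le1$, define the symmetric weight
$$w_r(x,y)=\Bigl(\frac rR\Bigr)^{d-2}\frac{g(x,r)\,g(y,r)}{g(x,R)\,g(y,R)},\qquad R=r+|x-y|.$$
Doubling and (5.3) give the following facts, which we use freely.

* $g(x,R)\asymp g(y,R)$ and $w_r\le C$.
* $w_r(x,x)=1$, and $w_r$ changes by a bounded factor when $x$ or $y$ moves by $O(r)$.
* For $r\le r'\le1$, both $w_r/w_{r'}$ and $w_{r'}/w_r$ are at most $C(r'/r)^M$.

**Lemma 5.1.** For $x,y\in\Gamma$ and $r\le1$:

(a) $w_r(x,y)\asymp\omega^{x_r}(\Gamma(y,r))$.

(b) $\int_{|\zeta-x|>Tr}w_r(x,\zeta)\,d\sigma(\zeta)\le CT^{-\gamma}r^s$ for $T\ge1$.

(c) $\int w_r(x,\zeta)\,w_r(\zeta,y)\,d\sigma(\zeta)\le Cr^sw_r(x,y)$.

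(d) $\int w_r(\zeta,y)\,d\omega^X(\zeta)\le C_2\,w_r(x,y)$ for $X\in B(x,r)$. Here $\omega^X$ is the point mass at $X$ if $X\in\Gamma$.

*Proof.* (a) If $|x-y|\le20r$, both sides are comparable to 1. Otherwise put $T=|x-y|/10$. By (D3) and Harnack's inequality,
$$\omega^{x_r}(\Gamma(y,r))\asymp\omega^{x_r}(\Gamma(y,T))\,\omega^{y_T}(\Gamma(y,r)),$$
$$\omega^{x_r}(\Gamma(y,T))\asymp T^{d-2}G(x_r,y_T)\asymp(T/r)^{d-2}\omega^{y_T}(\Gamma(x,r))\asymp(T/r)^{d-2}\omega^{x_T}(\Gamma(x,r)).$$
Now apply (5.1) twice.

(b) For $k\ge0$ let $S_k=\{\zeta\in\Gamma:2^kr\le r+|\zeta-x|<2^{k+1}r\}$. Only $k$ with $2^kr\le2$ occur. By Fubini and doubling, $\int_{S_k}\omega(\Gamma(\zeta,r))\,d\sigma(\zeta)\le Cr^s\omega(\Gamma(x,2^kr))$. Therefore
$$\int_{S_k}w_r(x,\zeta)\,d\sigma(\zeta)\le Cr^s\frac{g(x,r)}{g(x,2^kr)}.\tag{5.4}$$
Sum over $k$, using (5.3).

(c) By symmetry it suffices to integrate over those $\zeta$ with $|\zeta-x|\le|\zeta-y|$. For them, $r+|\zeta-y|\ge R/2$. If also $\zeta\in S_k$, then (5.3) and doubling give
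$$\frac{w_r(\zeta,y)}{w_r(x,y)}\le C\frac{g(\zeta,r)}{g(x,r)}\le C2^{-k\gamma}\frac{g(x,2^kr)}{g(x,r)}.$$
By (5.4), $S_k$ contributes at most $C2^{-k\gamma}r^sw_r(x,y)$. Sum over $k$.

(d) The case $X\in\Gamma$ is clear. For $X\in\Omega$ we have $\omega^X(\Gamma(\zeta,r))\le Cw_r(x,\zeta)$. This is trivial if $|x-\zeta|\le20r$, and otherwise follows from (D4) and (a). By Fubini,
$$\int w_r(\cdot,y)\,d\omega^X\le Cr^{-s}\int\omega^X(\Gamma(\zeta,r))\,w_r(\zeta,y)\,d\sigma(\zeta).$$
Now apply (c). ∎

It is essential below that $C_2$ does not depend on $r$.

## 6. Theorem B: upper bounds

**Step 1: the resolvent.** Let $\lambda,\rho,\kappa$ be as in Section 3. Take $\Lambda$ and $R$ from Proposition 3.1 with $\varepsilon=1/(2C_2)$.

Let $f\in L^n(\Gamma)$ be supported in $\Gamma(y,\rho)$, and let $u$ solve (3.1) with $F=0$. Then $u=Hu$ and $u|_\Gamma=(\lambda+N)^{-1}f$. The number
$$Q=\sup_{x\in\Gamma}|u(x)|/w_R(x,y)$$
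is finite, because $w_R$ is bounded below. Lemma 5.1(d) gives $\sup_{B(x,R)}|u|\le C_2Q\,w_R(x,y)$. So Proposition 3.1 yields
$$|u(x)|\le\tfrac12Q\,w_R(x,y)+\Lambda R^{\alpha-s/n}\|f\|_{L^n(\Gamma(x,R))}.$$
The last term vanishes unless $|x-y|\le2R$, and in that case $w_R(x,y)\asymp1$. Hence $Q\le C\Lambda R^{\alpha-s/n}\|f\|_n$. Since $1\le R/\rho\le\Lambda$, the operator $T=\lambda(\lambda+N)^{-1}$ satisfies
$$|Tf(x)|\le C\kappa^M\rho^{-s/n}\|f\|_n\,w_\rho(x,y).\tag{6.1}$$

**Step 2: a power of the resolvent.** For an operator $U$ put
$$[U]_{a\to b}=\sup_{x,y\in\Gamma}\frac{\|1_{\Gamma(x,\rho)}U1_{\Gamma(y,\rho)}\|_{L^a\to L^b}}{w_\rho(x,y)},$$
with norms taken with respect to $\rho^{-s}\sigma$.

Choose a maximal $\rho$-separated set $\{\zeta_i\}\subset\Gamma$, and a partition of $\Gamma$ subordinate to the balls $\Gamma(\zeta_i,\rho)$. Lemma 5.1(c) gives $\sum_iw_\rho(x,\zeta_i)w_\rho(\zeta_i,y)\le Cw_\rho(x,y)$. Consequently
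$$[U'U]_{a\to c}\le C[U']_{b\to c}[U]_{a\to b}.$$

By (6.1), $[T]_{n\to\infty}\le C\kappa^M$. Since $T$ equals its transpose, also $[T]_{1\to n/(n-1)}\le C\kappa^M$. Put $1/p_j=1-j/n$. The Riesz–Thorin theorem gives $[T]_{p_j\to p_{j+1}}\le C\kappa^M$ for $0\le j<n$. Composing gives $[T^n]_{1\to\infty}\le C\kappa^M$. Thus $(\lambda+N)^{-n}$ has a kernel, and almost everywhere
$$|(\lambda+N)^{-n}(x,y)|\le C\kappa^M|\lambda|^{-n}\rho^{-s}w_\rho(x,y).\tag{6.2}$$

Take $\lambda=1$. It follows that the nonnegative self-adjoint operator $N$ has an orthonormal basis of real eigenfunctions $\phi_k$, with eigenvalues $\lambda_k$, such that $\sum(1+\lambda_k)^{-2n}<\infty$ and $\|\phi_k\|_\infty\le C(1+\lambda_k)^n$. The $\phi_k$ are continuous by Lemma 2.2. Hence
$$K_z(x,y)=\sum_ke^{-z\lambda_k}\phi_k(x)\phi_k(y)$$
converges uniformly, and is holomorphic in $z$ for $\operatorname{Re}z>0$.

**Step 3: the semigroup.** Let $|z|\le1$, $r=|z|^{1/\alpha}$ and $\eta=\frac12(\frac\pi2-|\arg z|)$. Let $\mathcal C$ be the upward oriented contour consisting of the rays $\arg\lambda=\pm(\pi-\eta)$, $|\lambda|\ge1/|z|$, and the circular arc joining them through $1/|z|$. Then
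$$e^{-zN}=\frac{(n-1)!}{2\pi i\,z^{n-1}}\int_{\mathcal C}e^{\lambda z}(\lambda+N)^{-n}\,d\lambda.$$
On $\mathcal C$ we have
$$\kappa\le C/\eta,\qquad|e^{\lambda z}|\le Ce^{-|\lambda z|\sin\eta},\qquad\rho^{-s}w_\rho\le C|\lambda z|^Mr^{-s}w_r.$$
So (6.2) and continuity of $K_z$ give
$$|K_z(x,y)|\le C(\cos\arg z)^{-M}r^{-s}w_r(x,y)\qquad(x,y\in\Gamma).\tag{6.3}$$

For $|z|\ge1$ we have $|K_z(x,y)|^2\le K_{\operatorname{Re}z}(x,x)K_{\operatorname{Re}z}(y,y)$. The function $K_t(x,x)$ decreases in $t$, and $\operatorname{Re}z\ge\cos\arg z$. Hence (6.3) also holds for $|z|\ge1$, with $r=1$.

By Lemma 5.1(a), both (1.2) and (1.3) follow once we prove $K_t\ge cr^{-s}w_r$.

## 7. Theorem B: lower bound

We have $N1=0$. Testing (3.1) with $u^-$ shows that $(\lambda+N)^{-1}$ is positive for $\lambda>0$. So $K_t\ge0$ and $\int K_t(x,\cdot)\,d\sigma=1$.

The next lemma replaces Hopf's boundary point lemma. Its proof uses Moser's logarithmic test function.

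**Lemma 7.1.** Let $0\le v\in\operatorname{dom}N\cap C(\Gamma)$ satisfy $Nv\ge-h$, where $0\le h\in C(\Gamma)$. Then, for $x\in\Gamma$ and $r\le1$,
$$Hv(x_r)\le Cr^{-s}\int_{\Gamma(x,2C_0r)}(v+r^\alpha h)\,d\sigma .$$

*Proof.* Take any $k>r^{2-d}\int_{\Gamma(x,2C_0r)}h\,d\sigma$, and put $Y=\log(Hv+k)$. Let $0\le\psi\le1$ equal 1 on $B(x,C_0r)$, vanish outside $B(x,2C_0r)$, and satisfy $|\nabla\psi|\le C/r$. Testing the equation for $Hv$ with $\psi^2/(Hv+k)$ gives
$$\int\psi^2A\nabla Y\cdot\nabla Y\le2\int\psi A\nabla Y\cdot\nabla\psi+\frac1k\int_\Gamma\psi^2h\,d\sigma.$$
Hence $\int_{B(x,C_0r)}|\nabla Y|^2\le Cr^{d-2}$.

By (2.1), the $\sigma$-mean of $Y$ over $\Gamma(x,r)$ and its Lebesgue mean over $B(x_r,\delta(x_r)/2)$ differ by at most $C$. Apply Jensen's inequality to the first mean and Harnack's inequality to the second. This gives
$$Hv(x_r)\le Cr^{-s}\int_{\Gamma(x,r)}(v+k)\,d\sigma.$$
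Since $r^{2-d}=r^{\alpha-s}$, taking the infimum over $k$ proves the lemma. ∎

Now let $t\le1$, $r=t^{1/\alpha}$ and $\tau\in[t/4,t]$.

**Near the diagonal.** By (6.3) and Lemma 5.1(b), there is a fixed $T$ such that $\int_{\Gamma(y,Tr)}K_{\tau/2}(y,\cdot)\,d\sigma\ge\frac12$. By Cauchy–Schwarz,
$$K_\tau(y,y)=\int K_{\tau/2}(y,\cdot)^2\,d\sigma\ge cr^{-s}.$$
By (6.3) and Cauchy's estimate, $K_\tau+t|\partial_\tau K_\tau|\le Cr^{-s}$. Apply Lemma 2.2(a) to $HK_\tau(\cdot,y)$, whose boundary datum is $-\partial_\tau K_\tau(\cdot,y)$. For $|x-y|\le r/2$ this gives
$$|K_\tau(x,y)-K_\tau(y,y)|\le C(|x-y|/r)^\gamma r^{-s}.$$
So there is a fixed $\eta\in(0,1)$ such that
$$K_\tau(x,y)\ge cr^{-s}\qquad(|x-y|\le\eta r,\ t/4\le\tau\le t).\tag{7.1}$$

**Arbitrary $x,y$.** Put $v=\int_{t/4}^{t/2}K_\tau(\cdot,y)\,d\tau$ and $h=K_{t/2}(\cdot,y)$. Then $Nv=K_{t/4}(\cdot,y)-h\ge-h$.

By the semigroup law, and (7.1) applied to $K_{t-\tau}$,
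$$r^{-s}\int_{\Gamma(x,\eta r)}K_\tau(\cdot,y)\,d\sigma\le CK_t(x,y)\qquad(t/4\le\tau\le t/2).$$
Lemma 7.1 at radius $r'=\eta r/(2C_0)$ therefore gives $Hv(x_{r'})\le CtK_t(x,y)$.

On the other hand, (7.1) gives $v\ge ctr^{-s}$ on $\Gamma(y,r')$. By Lemma 5.1(a),
$$Hv(x_{r'})\ge ctr^{-s}\omega^{x_{r'}}(\Gamma(y,r'))\ge ctr^{-s}w_r(x,y).$$
Hence $K_t\ge cr^{-s}w_r$ for $t\le1$. In particular $K_1\asymp1$, and the Markov property gives $K_t\asymp1$ for $t\ge1$. This proves Theorem B. ∎

## 8. Proofs of the corollaries

**Corollary C.** Here $s=d-1$, $\alpha=1$ and $g(x,r)\asymp r\,\Theta(x,r)$. So $K_t\asymp t^{1-d}w_t$ is exactly (1.4), and (1.5) implies (1.1).

Conversely, assume (1.1). Given $x$ and $R\le1$, choose a surface ball $E$ whose radius and distance from $x$ are both comparable to $R$. For $t\le cR$ and $y\in E$, (1.4) gives $\Theta(x,t)\Theta(y,t)\le C\Theta(x,R)^2$. By Fubini and doubling, the mean of $\Theta(\cdot,t)$ over $E$ is comparable to $\Theta(x,R)$. Averaging over $y\in E$ gives (1.5) for $r=t\le cR$. The remaining range follows from doubling.

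*Part 1.* Bound $G$ by the explicit Green function of the complement of an exterior ball at $x$. For $r\le cR$ this gives $G(x_R,x_r)\le CrR^{1-d}$. By (5.2), this is (1.5).

*Part 2.* Let $x$ be a vertex of a polygon, with interior angle $\varphi$. The boundary Harnack principle [CFMS] compares $G(X_0,\cdot)$ near $x$ with $\operatorname{Im}\zeta^{\pi/\varphi}$, where $\zeta$ is a complex coordinate centred at $x$. Hence
$$\Theta(x,t)\asymp t^{\pi/\varphi-1}.\tag{8.1}$$
For fixed $y$ in the interior of a side, it follows that $K_t(x,y)\asymp t^{\pi/\varphi}$. This contradicts (1.1) when $\varphi>\pi$.

For the $C^1$ example, define $f$ on the unit disc $\mathbb D$ by $f'(\zeta)=1/\log\frac4{1-\zeta}$. Then $f'$ is continuous on $\overline{\mathbb D}$, and $\operatorname{Re}f'>0$ except at $\zeta=1$, where $f'$ vanishes. So $f$ is injective on $\overline{\mathbb D}$. Also $\arg f'$ extends continuously to $\overline{\mathbb D}$, so $f(\mathbb D)$ is a $C^1$ domain. Its harmonic measure with pole $f(0)$ has the unbounded density $1/(2\pi|f'|)$. Thus (1.5) fails.

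*Part 3.* Choose $\varphi<2\pi$ with $1-\pi/\varphi>1/p$. Let $\Omega$ be a dilate of $P\times(0,1)^{d-2}$, where $P$ is a polygon with an angle $\varphi$. Let $F$ be a small surface ball centred at the midpoint of the corresponding edge (at the vertex if $d=2$). Let $E$ be a surface ball at positive distance from $F$.

By (1.4), $e^{-tN}1_E\ge ct\,\Theta(\cdot,t)$ on $F$ for small $t$. As in Part 2, (8.1) holds at the points of $F$ within distance $t$ of the edge. These points form a set of measure comparable to $t$. Therefore
$$t^{-1}\|e^{-tN}1_E\|_{L^p(F)}\ge ct^{\pi/\varphi-1+1/p}\to\infty\qquad(t\to0).$$
Under (1.6), the left side would stay bounded. ∎

**Corollary D.** By (1.3), $\|e^{-zN}\|_{\infty\to\infty}\le C(\cos\arg z)^{-M}$. The formula
$$(1-N/\nu)_+^k=\frac{k!}{2\pi i}\int_{1+i\mathbb R}e^z\,e^{-zN/\nu}\,z^{-k-1}\,dz$$
shows that the Riesz means are uniformly bounded on $C(\Gamma)$ when $k>M$. They converge on the span of the eigenfunctions. This span is dense in $C(\Gamma)$, because $e^{-tN}f\to f$ uniformly by Theorem A and the series for $K_t$ converges uniformly. ∎

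## 9. Proof of Proposition E

The semigroup is self-adjoint and $L^\infty$-contractive [AS], so it extends to a $C_0$-semigroup on $L^1(\mu)$. A smooth function $u$ that vanishes near $x=0$ and $x=\frac12$ lies in $\operatorname{dom}W$, and $Wu=(-\Delta u,\partial_{\rm n}u)$.

Write $\ell=\log(1/x)$ and $b=x^2\ell$. For $\phi\in C_c^\infty(\mathbb R)$ and large $k$, put
$$f_k(x)=J_k\phi(x)=\frac{\phi(\log\ell-k)}{x\ell},\qquad u_k(x,y)=f_k(x)-\tfrac12y^2f_k''(x).$$
Then $\|J_k\phi\|_{L^1(dx)}=\|\phi\|_1$. On the support of $f_k$ we have $\ell\asymp e^k$, and $|f_k^{(i)}|\le Cx^{-i-1}\ell^{-1}$ for $i\le4$.

Hence both $u_k$ and $\Delta u_k=-\frac12y^2f_k^{(4)}$ tend to 0 in $L^1(\Omega)$. Also $u_k-J_k\phi\to0$ in $L^1(\Gamma)$. On each of the curves $y=\pm b(x)$,
$$\partial_{\rm n}u_k\,d\sigma=\bigl(-(bf_k')'+\tfrac12b'b^2f_k'''\bigr)\,dx .$$
The second term is $O(x\ell^2)$. For the first term, with $\phi$ evaluated at $\log\ell-k$,
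$$bf_k'=-\phi+(\phi-\phi')/\ell,\qquad\text{so}\qquad(bf_k')'=J_k\phi'+O(x^{-1}\ell^{-2}).$$
It follows that, for each fixed $\lambda$,
$$\|u_k\|_{L^1(\mu)}\to2\|\phi\|_1,\qquad\|(\lambda+W)u_k\|_{L^1(\mu)}\to2\|\lambda\phi-\phi'\|_1.$$

If the semigroup were holomorphic on $L^1(\mu)$, there would be $\lambda_0$ and $C$ with $|\tau|\,\|u\|_1\le C\|(\lambda_0+i\tau+W)u\|_1$ for all real $\tau$ and all $u\in\operatorname{dom}W$. Take $\phi(\xi)=e^{i\tau\xi}\phi_0(\xi)$ with $\phi_0\neq0$, and let $k\to\infty$. This gives $|\tau|\,\|\phi_0\|_1\le C\|\lambda_0\phi_0-\phi_0'\|_1$ for all $\tau$, which is impossible. ∎

## References

[AE] W. Arendt, A. F. M. ter Elst, *The Dirichlet-to-Neumann operator on C(∂Ω)*, arXiv:1707.05556.

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[AS] W. Arendt, M. Sauter, *The Wentzell Laplacian via forms and the approximative trace*, arXiv:2204.12981.

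[BE] T. Binz, A. F. M. ter Elst, *Dynamic boundary conditions for divergence form operators with Hölder coefficients*, Ann. Sc. Norm. Super. Pisa Cl. Sci.

[BO] S. Bechtel, E. M. Ouhabaz, *Off-diagonal bounds for the Dirichlet-to-Neumann operator on Lipschitz domains*, arXiv:2207.09115.

[Bo] K. Bogdan, *Sharp estimates for the Green function in Lipschitz domains*, J. Math. Anal. Appl. 243 (2000).

[CC] S. Cao, Z.-Q. Chen, *Boundary trace theorems for symmetric reflected diffusions*, arXiv:2410.19201.

[CFMS] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981).

[D+] G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda, M. Michetti, *Robin Green function estimates and a model of mammalian lungs*, preprint (2025).

[Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

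[DFM] G. David, J. Feneuil, S. Mayboroda, *Elliptic theory in domains with boundaries of mixed dimension*, Astérisque 442 (2023); arXiv:2003.09037.

[EF] K.-J. Engel, G. Fragnelli, *Analyticity of semigroups generated by operators with generalized Wentzell boundary conditions*, Adv. Differential Equations 10 (2005).

[EO1] A. F. M. ter Elst, E. M. Ouhabaz, *Analysis of the heat kernel of the Dirichlet-to-Neumann operator*, arXiv:1302.4199.

[EO2] A. F. M. ter Elst, E. M. Ouhabaz, *Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds*, arXiv:1705.10158.

[EO3] A. F. M. ter Elst, E. M. Ouhabaz, *Analyticity of the Dirichlet-to-Neumann semigroup on continuous functions*, arXiv:1707.07718.

[EO4] A. F. M. ter Elst, E. M. Ouhabaz, *Commutator estimates and Poisson bounds for Dirichlet-to-Neumann operators*, arXiv:2404.18272.

[Es] J. Escher, *The Dirichlet–Neumann operator on continuous functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (1994).

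[EW] A. F. M. ter Elst, M. F. Wong, *Hölder kernel estimates for Robin operators and Dirichlet-to-Neumann operators*, arXiv:1910.07431.

[GG] H. Gimperlein, G. Grubb, *Heat kernel estimates for pseudodifferential operators, fractional Laplacians and Dirichlet-to-Neumann operators*, arXiv:1302.6529.

[GS] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).

[J] P. W. Jones, *Quasiconformal mappings and extendability of functions in Sobolev spaces*, Acta Math. 147 (1981).

[KM] N. Kajino, M. Murugan, *Heat kernel estimates for boundary traces of reflected diffusions on uniform domains*, arXiv:2312.08546.

[Ni] R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011).

[Ou] E. M. Ouhabaz, *Gaussian estimates and holomorphy of semigroups*, Proc. Amer. Math. Soc. 123 (1995).

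[St] K.-T. Sturm, *Analysis on local Dirichlet spaces III*, J. Math. Pures Appl. 75 (1996).

[Wa] M. Warma, *The Robin and Wentzell–Robin Laplacians on Lipschitz domains*, Semigroup Forum 73 (2006).
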